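\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\LIM}{LIM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Law Invariance Comes Almost for Free}
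\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker assigns certainty equivalents to state-contingent vectors, prefers more to less, and ignores independent background risk. Must she care only about distributions? Almost. I show that every such certainty equivalent is the sum of a linear state price and a positive mixture of entropic certainty equivalents. When uncertainty resolves over several dates, the solutions on finite trees are exactly the state prices applied to nested entropic certainty equivalents, although neither law invariance nor recursivity is assumed. Both representations are stable: if the axioms hold up to an error, the formula holds up to a multiple of that error that does not depend on the number of dimensions. I apply the results to Ellsberg behavior and to market-consistent pricing.
\end{abstract}

\section{Introduction}\label{sec:intro}

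In this paper, I remove law invariance from the theory of additive certainty equivalents. That theory has three axioms. The value of a risk depends only on its distribution, more is better, and independent background risk does not affect choice. \citet{MPST2024} solve these axioms for real payoffs and \citet{Whitmeyer2026a} solves them for vector payoffs. The answer is a mixture of the entropic certainty equivalents \(K_a(q\cdot X)=\frac1a\log\E\mathrm e^{aq\cdot X}\), where the shadow valuation \(q\) aggregates the dimensions and \(a\) measures sensitivity to risk.

The first axiom is easily mistaken for a convention, but it rules out a great deal. An investor values a dollar more in a recession than in an equally likely boom. A planner shifts welfare weight toward a region in the states in which that region floods. A subject in an experiment prefers to bet on a known urn. A household cares when it learns about its income. None of them evaluates a payoff by its distribution. To know what invariance to background risk demands of such people, we have to work with payoffs as functions of the state.

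What could the answer be? For a certainty equivalent \(\Phi\), invariance to background risk means that \(\Phi(X+Y)=\Phi(X)+\Phi(Y)\) whenever \(X\) and \(Y\) are independent. Two families of monotone solutions are known. One consists of the entropic mixtures. The other consists of the linear prices of \citet{deFinetti1937}, which add across all pairs and can favor any states they like. It is natural to try to cross the two by computing \(K_a\) under a distorted belief. But let \(X\) and \(Y\) each pay one dollar on heads, for two independent fair coins, and let the distorted belief put equal weight on two heads and two tails and none elsewhere. Then for \(a\neq0\),
\[
\Phi(X+Y)=\frac1a\log\frac{1+\mathrm e^{2a}}{2}\ \neq\ \frac2a\log\frac{1+\mathrm e^{a}}{2}=\Phi(X)+\Phi(Y).
\]
This disposes of one candidate. The difficulty is that there is no list of candidates. Independent pairs are rare, and without law invariance nothing says that an independent copy of \(X\) is worth anything close to \(X\).

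My main result, Theorem~\ref{thm:main}, says that the two families can be added and that nothing else works:
\[
\Phi(X)=\Lambda(X)+\int K_a(q\cdot X)\,dm(a,q),
\]
where \(\Lambda\) is positive and linear. The decision maker may care about states and she may care about risk, but the two concerns cannot interact. Behind this is a more general fact that does not need monotonicity. \textit{Any} functional on finite-valued risks that is additive with respect to independent fair coin flips is the sum of a fully additive functional and a law-invariant one (Theorem~\ref{thm:coins}).

The same argument reaches a setting in which the answer is richer. Let information arrive over several dates, and require additivity only when the \textit{news} about \(X\) and \(Y\) is independent date by date. This leaves room for ambiguity aversion and for preferences over the timing of information. Theorem~\ref{thm:dynamic} finds every monotone solution on finite trees. The decision maker folds the tree backward with mixtures of conditional entropic certainty equivalents, and she may stop at any date and apply state prices. The recursive structure is derived from additivity, with no assumption of dynamic consistency.

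Neither representation depends on the axioms holding exactly. In the static model, if they hold up to \(\eps\) units of the numeraire, then \(\Phi\) is within \(34\eps\) of the formula, whatever the dimension (Theorem~\ref{thm:stable}).

I end with two applications. First, an Ellsberg premium forces a comparable sensitivity to some independent background risk. Second, a static additive valuation that agrees with market prices on three traded events cannot load for any risk at all. With two dates it can, and I characterize how.

\smallskip

\noindent\textbf{Roadmap.} \S\ref{sec:model} sets up the model and \S\ref{sec:main} gives the static representation. \S\ref{sec:dynamic} treats gradual resolution, \S\ref{sec:stable} treats approximate axioms, and \S\ref{sec:apps} contains the applications. Omitted proofs are in Appendix~\ref{app:proofs}.

\subsection{Related literature}

The closest papers are \citet{MPST2024} and \citet{Whitmeyer2026a}, whose representations are the law-invariant, one-date case of mine. I borrow their route from monotonicity to a mixture: add a catalyst, deduce monotonicity in the entropic profile, and extend to a positive linear functional. Like Whitmeyer, I obtain the catalyst from \citet{Fritz2024}. The surrounding work on additive statistics takes distributions as its primitive.\footnote{See \citet{RuzsaSzekely1988}, \citet{Mattner2004}, \citet{GKLT2004}, \citet{PST2020}, and \citet{Whitmeyer2026b}.} To my knowledge, the passage from states to distributions, the dynamic representation, and their stability are new.

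A second relative is orthogonal additivity. A continuous function on an inner product space of dimension at least two that adds across orthogonal vectors is linear plus a multiple of the squared norm.\footnote{\citet{Sikorska2015} surveys this result and its stability. \citet{ChambersEchenique2019} give an ordinal version.} Theorem~\ref{thm:coins} is the analog for stochastic independence, with the squared norm replaced by a function of the law. It can also be read as a foundation for probabilistic sophistication up to a linear term. Unlike \citet{MachinaSchmeidler1992}, I take as given the probability that defines independence.

Finally, nested certainty equivalents are familiar from \citet{KrepsPorteus1978} and \citet{HansenSargent1995}. Existing foundations for entropic recursions rest on recursivity or time consistency.\footnote{For example, \citet{KupperSchachermayer2009} and \citet{BKL2017}. \citet{BPS2026} study time-consistent risk measures under an adapted form of law invariance.} I assume neither, and obtain a larger class that is closed under mixing.

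\section{Preliminaries, Economic and Mathematical}\label{sec:model}

I keep the payoff space of \citet{Whitmeyer2026a}. Payoffs lie in \(V=\R^d\). A closed, convex, pointed cone \(C\) lists the improvements, and \(x\ge y\) means \(x-y\in C\). The numeraire is a vector \(e\) in the interior of \(C\). The shadow valuations form the compact set
\[
Q\coloneqq\{q\in\R^d\colon q\cdot e=1\text{ and }q\cdot c\ge0\text{ for all }c\in C\}.
\]
Nothing below is easier when \(d=1\), so the reader may think of money.

For a bounded real random variable \(W\) and a finite \(a\ne0\), let \(K_a(W)=\frac1a\log\E\mathrm e^{aW}\). Set \(K_0(W)=\E W\), \(K_{+\infty}(W)=\esssup W\), and \(K_{-\infty}(W)=\essinf W\). I use the standard facts that \(K_a(W)\) is monotone in \(W\), additive across independent variables, equal to \(W\) when \(W\) is constant, and continuous in \(a\in\overline\R=[-\infty,+\infty]\). In particular, each \(K_a\) is \(1\)-Lipschitz for the sup norm. Let \(\Theta\coloneqq\overline\R\times Q\).

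Fix any atomless probability space \((\Omega,\mathcal F,\Pb)\). A \textit{risk} is an element of \(L^\infty(V)\), and it is \textit{simple} if it takes finitely many values. Equalities and inequalities between risks hold almost surely. A \textit{state price} is a linear functional \(\Lambda\) on \(L^\infty(V)\) that is nonnegative on nonnegative risks. The leading example is \(\Lambda(X)=\E[\xi\cdot X]\), where \(\xi(\omega)\) is a nonnegative multiple of a shadow valuation that may vary with the state.

\subsection{Certainty equivalents and background risk}

Call a complete and transitive preference \(\succeq\) over risks \textit{admissible} if three things hold. First, \(X\ge Y\) implies \(X\succeq Y\). Second, each risk is indifferent to \(ce\) for exactly one \(c\in\R\). Third, if \(Z\) is independent of \((X,Y)\), then \(X\succeq Y\) if and only if \(X+Z\succeq Y+Z\). Two risks with the same law need not be indifferent.

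\begin{definition}
An \textit{additive valuation} is a map \(\Phi\colon L^\infty(V)\to\R\) such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item \(X\ge Y\) implies \(\Phi(X)\ge\Phi(Y)\);
\item \(\Phi(X+Y)=\Phi(X)+\Phi(Y)\) whenever \(X\) and \(Y\) are independent.
\end{enumerate}
It is \textit{normalized} if \(\Phi(ce)=c\) for all \(c\in\R\).
\end{definition}

The bridge between preferences and functionals in \citet{Whitmeyer2026a} survives the loss of law invariance.

\begin{proposition}\label{prop:bridge}
A preference is admissible if and only if it is represented by a normalized additive valuation, which is then its certainty equivalent.
\end{proposition}

It will be useful to name the amount by which additivity fails. The \textit{interaction} of \(X\) and \(Y\) under \(\Phi\) is
\[
I(X,Y)\coloneqq\Phi(X+Y)-\Phi(X)-\Phi(Y).
\]
It measures how much holding \(Y\) changes the value of acquiring \(X\). The second axiom sets it to zero for independent pairs and is silent about all others.

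\section{The Main Representation}\label{sec:main}

\subsection{What coin flips reveal}

I begin with a much weaker hypothesis than I need. A \textit{fair bet} is a risk \(x\one_A\) with \(x\in V\) and \(\Pb(A)=1/2\).

\begin{theorem}\label{thm:coins}
Let \(\Phi\) be any real function on the simple risks such that \(I(X,Y)=0\) whenever \(Y\) is a fair bet independent of \(X\). Then \(\Phi=\lambda+\Psi\), where \(\lambda(X+Y)=\lambda(X)+\lambda(Y)\) for all simple \(X\) and \(Y\), and \(\Psi(X)\) depends only on the law of \(X\).
\end{theorem}

No monotonicity, continuity, or measurability is assumed. Once a decision maker ignores independent coin flips, everything she does about diversification and hedging is determined by joint distributions.

\subsection{Representation theorem}

\begin{theorem}\label{thm:main}
A map \(\Phi\colon L^\infty(V)\to\R\) is an additive valuation if and only if there are a state price \(\Lambda\) and a finite positive Borel measure \(m\) on \(\Theta\), with \(m(\{0\}\times Q)=0\), such that
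\begin{equation}\label{eq:main}
\Phi(X)=\Lambda(X)+\int_\Theta K_a(q\cdot X)\,dm(a,q)\qquad\text{for all }X\in L^\infty(V).
\end{equation}
It is normalized if and only if \(\Lambda(e)+m(\Theta)=1\). The state price is unique: for \(x\in C\) and \(\Pb(A)<1\),
\begin{equation}\label{eq:identify}
\Lambda(x\one_A)=\inf_{Z\in L^\infty(V)}\big[\Phi(Z+x\one_A)-\Phi(Z)\big].
\end{equation}
\end{theorem}

Think of \(\Phi\) as the average opinion of a committee. Its risk-neutral members may hold any beliefs and any state-dependent shadow valuations. Every other member must use the probability \(\Pb\), a fixed shadow valuation, and a fixed risk sensitivity. In the welfare interpretation, a planner can make her weights depend on the state only in the risk-neutral part of her objective. Formula \eqref{eq:identify} says how to find that part: it is the value a claim retains under the least favorable endowment.\footnote{Some richness of the state space is needed. With three equally likely states, one member of any independent pair is constant, so the median satisfies both axioms.}

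The theorem also shows how little is needed to restore law invariance.

\begin{corollary}\label{cor:fair}
For an additive valuation \(\Phi\), the following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
\item \(\Phi\) is law-invariant;
\item \(\Phi(x\one_A)=\Phi(x\one_{A^c})\) whenever \(x\in C\) and \(\Pb(A)=1/2\);
\item \(\Lambda(X)=\Lambda(\E X)\) for every \(X\).
\end{enumerate}
\end{corollary}

In that case \(\Lambda\) can be folded into \(m\) as mass at \(a=0\), and \eqref{eq:main} becomes the representation of \citet{Whitmeyer2026a}.

\subsection{Proof Sketch}

The first step shows that \(I(X,Y)\) depends only on the joint law of \((X,Y)\). Suppose we add noise \(N_1\) to \(X\) and noise \(N_2\) to \(Y\), with \(N_1\), \(N_2\), and \((X,Y)\) mutually independent. Four applications of additivity show that the interaction does not change. Now let \((X',Y')\) have the same law as \((X,Y)\). I construct such noise for each pair so that the two blurred pairs are equal \textit{state by state}:
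\[
(X,Y)+(N_1,N_2)=(X',Y')+(N_1',N_2').
\]
The common value is usually drawn uniformly from the interior of a large lattice cube, independently of everything else. Subtracting either pair then gives noise that is uniform on the cube except for a missing rim. I fill in the rim on the event where the two pairs happen to agree.\footnote{If they agree too rarely, I pass through a third pair that copies each of them half of the time.}

The second step averages \(\Phi\) over rearrangements of the states. The average \(\Psi\) is law-invariant, monotone, and additive across independent risks. By the first step it has the same interactions as \(\Phi\), so \(\Phi-\Psi\) is additive across all pairs. The catalyst argument then writes \(\Psi\) as an entropic mixture.

The difference \(\Phi-\Psi\) need not be positive, so a third step is required. I move the mass at \(a=0\) from \(\Psi\) into this difference. I then add to a claim \(x\one_A\) an endowment that takes huge positive and negative values outside \(A\). Every \(K_a\) with \(a\ne0\) is dominated by those extremes and stops responding to the claim. Only the linear term responds, so monotonicity of \(\Phi\) makes it positive.

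\section{What If Risk Resolves Gradually?}\label{sec:dynamic}

Two payoffs can be independent even though the news about them is not. A decision maker who cares about timing may then see them as related. I now ask only that she ignore risks that are unrelated at every date.

At each date \(t=1,\dots,T\), a signal is drawn from an atomless probability space \(\Omega_t\), independently across dates. Let \(\Omega^t=\Omega_1\times\dots\times\Omega_t\) be the set of histories, with \(\Omega^0\) a single point. A \textit{grid} on \(\Omega^t\) is a finite partition of each of \(\Omega_1,\dots,\Omega_t\) into non-null cells, and its \textit{boxes} are the products of cells. For any set \(G\), let \(\Sc_t(G)\) be the functions from \(\Omega^t\) to \(G\) that are constant on the boxes of some grid, identified up to null sets. Thus \(\Sc_0(G)=G\). In this section the risks are the elements of \(\Sc_T(V)\). They realize every finite probability tree.

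Let \(\Delta G\) be the finitely supported laws on \(G\). For \(t\ge1\), the \textit{forecast} of \(X\in\Sc_t(G)\) is its conditional law one date earlier:
\[
DX\in\Sc_{t-1}(\Delta G),\qquad DX(h)\coloneqq\text{the law of }X(h,\cdot).
\]
Iterating gives the compound lottery \(D^TX\) that a risk induces.

\begin{definition}
Any two date-\(0\) variables are \textit{dynamically independent}. For \(t\ge1\), \(X\in\Sc_t(G)\) and \(Y\in\Sc_t(G')\) are dynamically independent if \(X(h,\cdot)\) and \(Y(h,\cdot)\) are independent for almost every \(h\in\Omega^{t-1}\), and \(DX\) and \(DY\) are dynamically independent. A \textit{dynamic additive valuation} is a monotone map \(\Phi\colon\Sc_T(V)\to\R\) that is additive across dynamically independent risks.
\end{definition}

Dynamic independence implies independence, and the two coincide when \(T=1\). So the axiom is weaker than before. Proposition~\ref{prop:bridge} holds with the same proof.

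To state the representation I need to apply entropic evaluation to its own output. Let \(E\) be either \(V\) or the space \(\Cc(K)\) of continuous functions on a compact metric space \(K\). In the second case the order is pointwise, and I write \(e\) for the constant function \(1\). Let \(Q(E)\) be the positive linear functionals \(q\) on \(E\) with \(q(e)=1\). Thus \(Q(V)=Q\), and \(Q(\Cc(K))\) is the set of Borel probability measures on \(K\), which is compact and metrizable in the weak topology. Set
\[
\Theta(E)\coloneqq\overline\R\times Q(E),\qquad E^\sharp\coloneqq\Cc(\Theta(E)).
\]
The \textit{profile} of \(\mu\in\Delta E\) is the function \(\kappa_\mu(a,q)\coloneqq K_a(q(W))\), where \(W\) has law \(\mu\). It belongs to \(E^\sharp\), because \(K_a\) is continuous in \(a\) and uniformly Lipschitz in the finitely many outcomes. For \(X\in\Sc_t(E)\), the \textit{conditional profile} is
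\[
\kappa X\in\Sc_{t-1}(E^\sharp),\qquad \kappa X(h)\coloneqq\kappa_{DX(h)}.
\]
It lists every conditional entropic certainty equivalent of \(X\). With \(E_0=V\) and \(E_{j+1}=E_j^\sharp\), the iterate \(\kappa^jX\in\Sc_{T-j}(E_j)\) lists every way of folding back the last \(j\) dates with mixtures of such certainty equivalents.

By the Riesz representation theorem, a positive linear functional \(\Lambda\) on \(\Sc_t(E^\sharp)\) assigns to each box \(A\) a finite measure \(m_A\) on \(\Theta(E)\), with \(\Lambda(f\one_A)=\int f\,dm_A\). These measures add when a box is subdivided. Call \(\Lambda\) \textit{purely entropic} if they put no mass on \(\{a=0\}\).

\begin{theorem}\label{thm:dynamic}
A map \(\Phi\colon\Sc_T(V)\to\R\) is a dynamic additive valuation if and only if there are positive linear functionals \(\Lambda_j\) on \(\Sc_{T-j}(E_j)\) such that
\begin{equation}\label{eq:dynamic}
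\Phi(X)=\sum_{j=0}^T\Lambda_j(\kappa^jX)\qquad\text{for all }X\in\Sc_T(V).
\end{equation}
The functionals \(\Lambda_1,\dots,\Lambda_T\) can be taken purely entropic.
\end{theorem}

With two dates there are three terms. The first is a state price applied to \(X\). The second is a mixture of the conditional certainty equivalents \(K_a(q\cdot X\mid\omega_1)\), with weights that may depend on the first signal. The third is a mixture of the quantities
\[
K_b\left(\int K_a(q\cdot X\mid\omega_1)\,d\rho(a,q)\right)
\]
over risk sensitivities \(b\) and probability measures \(\rho\) on \(\Theta\). The static lesson carries over. State dependence can enter only in the outermost layer of a term, and only linearly. Inside an entropic evaluation, everything is computed under the given probabilities with weights that do not depend on the state.

\begin{corollary}\label{cor:compound}
A dynamic additive valuation depends only on the compound lottery \(D^TX\) if and only if \(\Phi(X)=\int\kappa^TX\,dm\) for a finite positive Borel measure \(m\) on \(\Theta(E_{T-1})\).
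\end{corollary}

For dated streams, the risk-sensitive recursion \(U_t=c_t+\beta K_a(U_{t+1}\mid\omega_1,\dots,\omega_t)\) of \citet{HansenSargent1995} is, up to scale, the case in which every mixture is a point mass. Indeed, \(\beta K_a(W)=K_{a/\beta}(\beta W)\), so it evaluates the present value of the stream with risk sensitivity \(a/\beta^t\) at date \(t\).

The restriction to finite trees matters only when \(T\ge2\). In that case I make no claim about bounded payoffs that are not finite trees.

\section{How Robust Are the Representations?}\label{sec:stable}

An exact characterization would be of limited use if a slight sensitivity to background risk opened the door to entirely different behavior. It does not.

\begin{definition}
For \(\eps\ge0\), a map \(\Phi\) is an \textit{\(\eps\)-valuation} if \(X\ge Y\) implies \(\Phi(X)\ge\Phi(Y)-\eps\), and \(|I(X,Y)|\le\eps\) for all independent \(X\) and \(Y\). On \(\Sc_t\), the second requirement applies only to dynamically independent pairs.
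\end{definition}

\begin{theorem}\label{thm:stable}
Every \(\eps\)-valuation on \(L^\infty(V)\) is uniformly within \(34\eps\) of a functional of the form \eqref{eq:main}. Every \(\eps\)-valuation on \(\Sc_T(V)\) is uniformly within \(4\cdot9^T\eps\) of a functional of the form \eqref{eq:dynamic}.
\end{theorem}

Conversely, a map within \(\delta\) of an additive valuation is a \(3\delta\)-valuation. The worst violation of the axioms and the distance to the formula therefore agree up to constants that do not depend on \(d\), \(C\), or the probability space. I have not tried to optimize these constants.

Under law invariance, stability would follow at once by summing many independent copies of a risk. That argument is unavailable here. What replaces it is that the blurring step uses a fixed number of instances of additivity, however complicated the risks are.

\section{Two Applications}\label{sec:apps}

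\subsection{Ellsberg Premia}

Let \(A\) be the event that a red ball is drawn from an urn of unknown composition, and let \(B\) be the same event for an urn that is known to be half red. Suppose the probability that defines independence treats the colors symmetrically, so that \(\Pb(A)=\Pb(B)=1/2\). The pattern of \citet{Ellsberg1961} is a preference for the known urn on both colors. For a prize \(x\), measure it by the premium
\[
\delta\coloneqq\Phi(x\one_B)+\Phi(x\one_{B^c})-\Phi(x\one_A)-\Phi(x\one_{A^c}).
\]

\begin{proposition}\label{prop:ellsberg}
For any real function \(\Phi\) on the simple risks, the supremum of \(|I(X,Y)|\) over independent simple \(X\) and \(Y\) is at least \(|\delta|/16\).
\end{proposition}

\begin{proof}
We have \(\delta=I(x\one_A,x\one_{A^c})-I(x\one_B,x\one_{B^c})\), and the two pairs have the same law. Apply Lemma~\ref{lem:interaction} with \(t=1\).
\end{proof}

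Whatever model explains the premium must therefore also predict a response to some background risk that is independent under \(\Pb\).

The conflict disappears when the composition of the urn is treated as a first stage, as in \citet{Segal1987}, and only dynamically independent risks are ignored. For example, \(K_b(K_a(X\mid\omega_1))\) with \(b<a\) values a fair bet settled at the first date below one settled at the second. For finite \(a\) and \(b\), this is the smooth model of \citet{KMM2005} with constant absolute attitudes toward risk and ambiguity. For \(b=-\infty\), it is a maxmin criterion. Theorem~\ref{thm:dynamic} lists all the two-stage models that this weaker invariance allows.

\subsection{Market-Consistent Prices}

Let \(d=1\) and \(e=1\). An insurer would like a valuation with three properties. It should agree with the market on traded claims, and hence be linear on them. It should add across independent policies. And it should charge for untraded risk through a nonlinear loading.

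\begin{proposition}\label{prop:market}
\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item If an additive valuation is linear on the claims contingent on one partition of \(\Omega\) into three non-null events, then it is linear on all of \(L^\infty(\R)\).
\item Let \(T=2\). A dynamic additive valuation is linear on the claims settled at date \(1\) if and only if
\[
\Phi(X)=\Lambda_0(X)+\sum_H\int_{\overline\R}K_a(X\mid H)\,dm_H(a).
\]
Here \(\Lambda_0\) is positive and linear, \(H\mapsto m_H\) is a finitely additive family of finite positive measures indexed by date-\(1\) events, and the sum runs over the date-\(1\) cells of any grid on whose boxes \(X\) is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let \(R\) be the integral term in \eqref{eq:main}. It is linear on the contingent claims. Let \(A\) be one of the three events. For each \(\eta>0\), Lemma~\ref{lem:drown} gives a contingent claim \(Z\) with \(|R(\one_A)|=|R(Z+\one_A)-R(Z)|\le\eta\). So \(R(\one_A)=0\). Summing over the three events gives \(m(\Theta)=R(1)=0\).

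(ii) Take \eqref{eq:dynamic} with \(\Lambda_2\) purely entropic. If \(X\) is settled at date \(1\), then \(\kappa X=Xe\). The first two terms are then linear in \(X\), and the third is \(\int K_a(X)\,d\bar m(a)\), where \(\bar m\) is the marginal on \(\overline\R\) of the measure representing \(\Lambda_2\). If \(\Phi\) is linear on such claims, the argument for (i) gives \(\bar m=0\), so \(\Lambda_2=0\). What remains is the displayed formula. The converse is immediate from Theorem~\ref{thm:dynamic}.
\end{proof}

In the static model, then, the insurer's three wishes are incompatible. With the market as a first stage they are compatible, and they force her to load for risk conditionally on the market and then price the result linearly. This is the two-step form of \citet{PelsserStadje2014}. Here it follows from additivity without any convexity assumption, and the conditional loadings must be entropic mixtures.

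\appendix

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:bridge}}

Let \(\succeq\) be admissible and define \(\Phi\) by \(X\sim\Phi(X)e\). If \(c>c'\), then \(ce\succeq c'e\) by monotonicity, and the preference is strict by uniqueness. So \(\Phi\) represents \(\succeq\), and it is monotone and normalized. For independent \(X\) and \(Y\), two uses of invariance give \(X+Y\sim\Phi(X)e+Y\sim(\Phi(X)+\Phi(Y))e\). Conversely, a normalized additive valuation satisfies \(\Phi(X+Z)-\Phi(Y+Z)=\Phi(X)-\Phi(Y)\) when \(Z\) is independent of \((X,Y)\), and the other requirements are immediate. \qed

\subsection{Conventions and tools}

I prove the static, dynamic, and approximate results by one induction. Throughout, \(E\) is \(V\) or a space \(\Cc(K)\), and \(G\) is an additive subgroup of \(E\) that contains \(\R e\), with the order of \(E\). The simple static risks are the case \(t=1\), \(G=V\). The extra generality is needed because the induction replaces payoffs by profiles. A map is \textit{fully additive} if it adds across all pairs.

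I use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Given a grid on \(\Omega^t\) and a finitely supported law for each box, there is a variable in \(\Sc_t\) that has these laws conditional on the date-\((t-1)\) history and the date-\(t\) cell. To build it, split the date-\(t\) cell in the prescribed proportions, separately for each box, and take a common refinement. In particular, every \(M\in\Sc_{t-1}(\Delta G)\) is a forecast, and every finitely supported coupling of forecasts can be realized.
\item\label{F2} If \(X\) and \(Y\) are dynamically independent, so are \(f(X)\) and \(g(Y)\) for any maps \(f\) and \(g\). This follows by induction on \(t\), since the forecast of \(f(X)\) is a function of \(DX\).
\item\label{F3} A constant is dynamically independent of everything, again by induction. Hence \(X\) and \(Y\) are dynamically independent if they are independent given the date-\((t-1)\) history and \(DY\) is constant.
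\end{enumerate}

I also use three known results.

\begin{lemma}[\citealp{Hyers1941}]\label{lem:hyers}
If \(L\) is a real function on an abelian group and \(|L(x+y)-L(x)-L(y)|\le\beta\) for all \(x\) and \(y\), then \(\lambda(x)=\lim_n2^{-n}L(2^nx)\) is fully additive and \(|L-\lambda|\le\beta\).
\end{lemma}

\begin{lemma}[\citealp{GoodearlHandelman1976}]\label{lem:extend}
Every fully additive map \(f\colon\Sc_t(G)\to\R\) that is nonnegative on nonnegative elements extends to a positive linear functional on \(\Sc_t(E)\).
\end{lemma}

\begin{proof}
Every element of \(\Sc_t(E)\) lies between two multiples of \(e\), so \(p(X)=\inf\{rf(e)\colon r\in\Q,\ X\le re\}\) is finite and sublinear over \(\Q\). The \(\Q\)-linear extension of \(f\) to the rational span of \(\Sc_t(G)\) is positive, and hence at most \(p\). The Hahn--Banach theorem over \(\Q\) gives a fully additive extension \(\tilde f\le p\) on \(\Sc_t(E)\). If \(X\ge0\), then \(\tilde f(-X)\le p(-X)\le0\), so \(\tilde f\) is positive. For such \(X\), the map \(r\mapsto\tilde f(rX)\) is additive and monotone, and hence linear. Nonnegative elements span \(\Sc_t(E)\), so \(\tilde f\) is linear.
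\end{proof}

For \(\mu,\nu\in\Delta G\), write \(\mu\ge_{\mathrm{st}}\nu\) if the two laws have a coupling supported on \(\{(x,y)\colon x\ge y\}\). This relation is preserved by convolution. The next result is \citet[Proposition 4.1 and Theorem 5.6]{Fritz2024} for the group \(G\) with the discrete topology and order unit \(e\). In that topology, compact support means finite support and every homomorphism is continuous.

\begin{theorem}[\citealp{Fritz2024}]\label{thm:fritz}
Let \(W\) and \(W'\) have laws \(\mu,\nu\in\Delta G\). Suppose that \(K_a(f(W))>K_a(f(W'))\) for every \(a\in\{-\infty,-1,0,1,+\infty\}\) and every nonzero monotone homomorphism \(f\colon G\to\R\). Then \(\mu*\zeta\ge_{\mathrm{st}}\nu*\zeta\) for some \(\zeta\in\Delta G\).
\end{theorem}

By Lemma~\ref{lem:extend} with \(t=0\), each such \(f\) equals \(sq\) on \(G\) for some \(s>0\) and \(q\in Q(E)\). Since \(K_a(s\,q(W))=sK_{sa}(q(W))\), the hypothesis holds whenever \(\kappa_\mu>\kappa_\nu\) everywhere on \(\Theta(E)\).

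\subsection{Interactions depend only on forecasts}

Fix \(t\ge1\). In this subsection, ``conditionally'' means given the history \(h\in\Omega^{t-1}\). For a pair \(Z=(X,Y)\in\Sc_t(G^2)\), I write \(I(Z)=I(X,Y)\). The following lemma is the heart of the paper. It uses the familiar fact that a large lattice cube is almost invariant under bounded shifts \citep{Folner1955}.

\begin{lemma}\label{lem:blur}
Let \(Z,Z'\in\Sc_t(G^2)\) satisfy \(DZ=DZ'\), and suppose that
\begin{equation}\label{eq:agree}
\Pb(Z=Z'=z\mid h)\ge\tfrac12\Pb(Z=z\mid h)\qquad\text{for all }z\text{ and almost all }h.
\end{equation}
Then there are a finite set \(F\subset G\) and \(N,N'\in\Sc_t(G^2)\) such that \(Z+N=Z'+N'\) and, conditionally, \(N\) is uniform on \(F^2\) and independent of \(Z\), while \(N'\) is uniform on \(F^2\) and independent of \(Z'\). One can take \(F=\{\sum_{i=1}^kn_ig_i\colon 0\le n_i<2^r\}\), with \(g_1,\dots,g_k\in G\) linearly independent over the integers.
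\end{lemma}

\begin{proof}
Let \(S\subset G^2\) be the finite set of values of \(Z\), which is also the set of values of \(Z'\). The coordinates of the points of \(S\) generate a finitely generated subgroup of a vector space. This subgroup is free, and I let \(g_1,\dots,g_k\) be a basis. With \(F\) as in the statement, set
\[
J\coloneqq F^2,\qquad J^\circ\coloneqq\{w\in G^2\colon w-z\in J\text{ for all }z\in S\},\qquad\theta\coloneqq1-\frac{|J^\circ|}{|J|}.
\]
Then \(J^\circ\subseteq z+J\) for every \(z\in S\), so \(\theta\ge0\). If all basis coefficients of points of \(S\) are at most \(b\) in absolute value, then \(|J^\circ|\ge(2^r-2b)^{2k}\) for large \(r\). Fix \(r\) so large that \(\theta\le1/2\).

Take a grid on whose boxes \(Z\) and \(Z'\) are constant, and fix one of its date-\((t-1)\) boxes. Let \(\gamma\) be the conditional joint law of \((Z,Z')\) there, and let \(\mu\) be its common marginal. Define
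\[
\rho(z,z',w)\coloneqq
\begin{cases}
\dfrac{\gamma(z,z')-\theta\mu(z)\one\{z=z'\}}{|J^\circ|},&\text{if }w\in J^\circ,\\[2ex]
\dfrac{\mu(z)\one\{z=z'\}\one\{w-z\in J\}}{|J|},&\text{if }w\notin J^\circ.
\end{cases}
\]
This is nonnegative by \eqref{eq:agree}. For each \(z\in S\), the set \((z+J)\setminus J^\circ\) has \(\theta|J|\) elements, so \(\sum_w\rho(z,z',w)=\gamma(z,z')\). Since \((1-\theta)/|J^\circ|=1/|J|\), we also have, for every \(w\),
\[
\sum_{z'}\rho(z,z',w)=\mu(z)\frac{\one\{w-z\in J\}}{|J|},\qquad
\sum_{z}\rho(z,z',w)=\mu(z')\frac{\one\{w-z'\in J\}}{|J|}.
\]
By \ref{F1}, there is \(W\in\Sc_t(G^2)\) such that \((Z,Z',W)\) has conditional law \(\rho\) on each date-\((t-1)\) box. The last display says that \(N\coloneqq W-Z\) and \(N'\coloneqq W-Z'\) have the required properties.
\end{proof}

\begin{lemma}\label{lem:interaction}
Let \(\Phi\colon\Sc_t(G)\to\R\) satisfy \(|I(X,Y)|\le\eps\) for all dynamically independent \(X\) and \(Y\). If \(Z,Z'\in\Sc_t(G^2)\) and \(DZ=DZ'\), then \(|I(Z)-I(Z')|\le16\eps\).
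\end{lemma}

\begin{proof}
Suppose first that \eqref{eq:agree} holds. Take \(N=(N_1,N_2)\) and \(N'\) from Lemma~\ref{lem:blur}, and write \(Z=(X,Y)\). Expanding the definition of \(I\) gives
\[
I(Z+N)-I(Z)=I(X+Y,N_1+N_2)+I(N_1,N_2)-I(X,N_1)-I(Y,N_2).
\]
By \ref{F3}, each of the four pairs on the right is dynamically independent. So \(|I(Z+N)-I(Z)|\le4\eps\), and likewise \(|I(Z'+N')-I(Z')|\le4\eps\). Since \(Z+N=Z'+N'\), we get \(|I(Z)-I(Z')|\le8\eps\).

In general, take a grid on whose boxes \(Z\) and \(Z'\) are constant, and let \(A\subset\Omega_t\) contain half the probability of each date-\(t\) cell. Let \(Z''\) equal \(Z\) when \(\omega_t\in A\) and \(Z'\) otherwise. Then \(DZ''=DZ\), and both \((Z,Z'')\) and \((Z',Z'')\) satisfy \eqref{eq:agree}. Apply the first case twice.
\end{proof}

\subsection{Averaging, and the proof of Theorem~\ref{thm:coins}}

To average over rearrangements, I need partitions whose cells can be permuted. Call a finite partition \textit{good} if the distinct values among the probabilities of its cells are linearly independent over \(\Q\). In a good partition, two unions of cells with the same probability contain the same number of cells of each size. The next lemma is a standard fact about totally ordered groups \citep{Elliott1979}.

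\begin{lemma}\label{lem:good}
Every finite partition of an atomless probability space into non-null cells has a good refinement.
\end{lemma}

\begin{proof}
Let \(p_1,\dots,p_n\) be the probabilities of the cells, and let the coordinates of \(w\in\R^r\) be a basis of their rational span. Write \(p_i=c_i\cdot w\) with \(c_i\in\Q^r\). The points \(c_i/p_i\) lie in the hyperplane \(\{y\colon y\cdot w=1\}\), and hence in the relative interior of a simplex of full dimension in that hyperplane. Its vertices \(y_1,\dots,y_r\) form a basis of \(\R^r\) in which every \(c_i\) has strictly positive coordinates. Move the \(y_j\) slightly to rational vectors. They remain a basis, the numbers \(y_j\cdot w\) remain positive, and the coordinates of the \(c_i\) are now positive rationals. Let \(\ell\) be a common denominator of these coordinates. The numbers \(b_j=y_j\cdot w/\ell\) are positive and rationally independent, and each \(p_i\) is a positive integer combination of them. Split the cells accordingly.
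\end{proof}

\begin{lemma}\label{lem:average}
Let \(t\ge1\), and let \(\Phi\colon\Sc_t(G)\to\R\) satisfy \(|I(Z)-I(Z')|\le\beta\) whenever \(DZ=DZ'\). Then there are a fully additive \(\lambda\) and a map \(\Psi\) that depends only on the forecast such that \(|\Phi-\lambda-\Psi|\le\beta\). If \(\Phi\) is an \(\eps\)-valuation, then so is \(\Psi\).
\end{lemma}

\begin{proof}
Consider the grids \(\pi\) on \(\Omega^t\) whose date-\(t\) partition is good. By Lemma~\ref{lem:good}, they are directed by refinement, and each \(X\in\Sc_t(G)\) is eventually constant on their boxes. The Hahn--Banach theorem gives a linear functional \(\LIM\) on the eventually bounded real nets indexed by these grids that lies between \(\liminf\) and \(\limsup\). Extend it linearly, in any way, to all real nets.

Let \(\Gamma_\pi\) be the finite group of families \(g=(g_H)\), where \(H\) runs over the date-\((t-1)\) boxes of \(\pi\) and each \(g_H\) is a probability-preserving permutation of the date-\(t\) cells. If \(X\) is constant on the boxes of \(\pi\), let \(X^g\) take on \(H\times A\) the value that \(X\) takes on \(H\times g_H(A)\), and set
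\[
\Psi_\pi(X)\coloneqq\frac1{|\Gamma_\pi|}\sum_{g\in\Gamma_\pi}\Phi(X^g).
\]
Otherwise set \(\Psi_\pi(X)=0\). Define \(\Psi(X)\coloneqq\LIM_\pi\Psi_\pi(X)\).

Suppose \(DX=DX'\) and both variables are constant on the boxes of \(\pi\). Since the date-\(t\) partition is good, \(X'=X^g\) for some \(g\in\Gamma_\pi\), so \(\Psi_\pi(X)=\Psi_\pi(X')\). This holds eventually, and therefore \(\Psi(X)=\Psi(X')\).

The map \(X\mapsto X^g\) preserves sums and order, and \((X^g,Y^g)\) has the same joint forecast as \((X,Y)\). The interaction of \(X\) and \(Y\) under \(\Psi_\pi\) is eventually the average of the numbers \(I(X^g,Y^g)\), each of which is within \(\beta\) of \(I(X,Y)\). Hence every interaction under \(\Phi-\Psi\) is at most \(\beta\) in absolute value, and Lemma~\ref{lem:hyers} provides \(\lambda\).

Finally, let \(\Phi\) be an \(\eps\)-valuation. If \(X\) and \(Y\) are dynamically independent, so are \(X^g\) and \(Y^g\), and their interaction under \(\Psi\) is therefore at most \(\eps\) in absolute value. If \(-re\le X\le re\), then eventually \(\Phi(-re)-\eps\le\Psi_\pi(X)\le\Phi(re)+\eps\), so these nets are eventually bounded. If \(X\ge Y\), then eventually \(\Psi_\pi(X)\ge\Psi_\pi(Y)-\eps\), and the inequality passes to \(\LIM\).
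\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coins}]
Take \(t=1\) and \(G=V\). In Lemma~\ref{lem:blur}, expand the coefficients of \(N_1\) and \(N_2\) in binary. This writes each of them as a sum of fair bets with prizes \(2^jg_i\), where all the bets and \(Z=(X,Y)\) are mutually independent. Let \(\sigma_1\) and \(\sigma_2\) be the sums of \(\Phi\) over the bets that make up \(N_1\) and \(N_2\). Adding the bets one at a time gives
\begin{gather*}
\Phi(X+N_1)=\Phi(X)+\sigma_1,\qquad\Phi(Y+N_2)=\Phi(Y)+\sigma_2,\\
\Phi(X+Y+N_1+N_2)=\Phi(X+Y)+\sigma_1+\sigma_2.
\end{gather*}
So \(I(Z+N)=I(Z)\), and likewise \(I(Z'+N')=I(Z')\). The rest of the proof of Lemma~\ref{lem:interaction} shows that \(I(Z)=I(Z')\) whenever \(Z\) and \(Z'\) have the same law. Apply Lemma~\ref{lem:average} with \(\beta=0\).
\end{proof}

\subsection{From forecasts to profiles}

Profiles satisfy \(\kappa_{\mu*\nu}=\kappa_\mu+\kappa_\nu\), and the profile of \(\delta_{re}\) is the constant \(r\). So
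\[
G^\sharp\coloneqq\{\kappa_\mu-\kappa_\nu\colon\mu,\nu\in\Delta G\}
\]
is a subgroup of \(E^\sharp\) that contains the constants. The next lemma adapts the catalyst argument of \citet{MPST2024} and \citet{Whitmeyer2026a} to conditional laws.

\begin{lemma}\label{lem:reduce}
Let \(t\ge1\), and let \(\Psi\) be an \(\eps\)-valuation on \(\Sc_t(G)\) that depends only on the forecast. Then there is a \(9\eps\)-valuation \(\Psi^\sharp\) on \(\Sc_{t-1}(G^\sharp)\) such that \(|\Psi(X)-\Psi^\sharp(\kappa X)|\le8\eps\) for all \(X\).
\end{lemma}

\begin{proof}
For \(M\in\Sc_{t-1}(\Delta G)\), write \(\Psi[M]\) for the value of \(\Psi\) at any variable with forecast \(M\). Convolutions, profiles, and \(\ge_{\mathrm{st}}\) apply history by history, and a single law stands for a constant forecast. By \ref{F1}, two properties hold:
\begin{enumerate}[label=(\alph*),noitemsep]
\item \(\Psi[M]\ge\Psi[M']-\eps\) if \(M\ge_{\mathrm{st}}M'\);
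\item \(|\Psi[M*M']-\Psi[M]-\Psi[M']|\le\eps\) if \(M\) and \(M'\) are dynamically independent, and in particular if one of them is constant.
\end{enumerate}

I first show that
\begin{equation}\label{eq:upgrade}
\kappa_M\ge\kappa_{M'}\quad\Longrightarrow\quad\Psi[M]\ge\Psi[M']-5\eps.
\end{equation}
Fix \(n\ge1\). The pair \((M,M')\) takes finitely many values \((\mu,\mu')\), and for each of them the profile of \(\mu*\delta_{e/n}\) strictly exceeds that of \(\mu'\). Theorem~\ref{thm:fritz} gives a catalyst for each value. Let \(\zeta\) be the convolution of these catalysts, so that \(M*\delta_{e/n}*\zeta\ge_{\mathrm{st}}M'*\zeta\). One use of (a) and three uses of (b) give
\[
\Psi[M]+\Psi[\delta_{e/n}]\ge\Psi[M']-4\eps.
\]
By (b), \(n\Psi[\delta_{e/n}]\le\Psi[\delta_e]+(n-1)\eps\). Letting \(n\to\infty\) proves \eqref{eq:upgrade}.

Now let \(U\in\Sc_{t-1}(G^\sharp)\) have the distinct values \(u_i=\kappa_{\mu_i}-\kappa_{\nu_i}\). Let \(\nu\) be the convolution of all the \(\nu_i\). On \(\{U=u_i\}\), let \(M\) be the convolution of \(\mu_i\) and the \(\nu_k\) with \(k\ne i\). Then \(U=\kappa_M-\kappa_\nu\), where \(\nu\) is constant and \(M\) is a function of \(U\). Fix one such choice for each \(U\) and define
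\[
\Psi^\sharp(U)\coloneqq\Psi[M]-\Psi[\nu].
\]

Take any forecasts \(M,M'\) and constant laws \(\nu,\nu'\) with \(\kappa_M-\kappa_\nu\ge\kappa_{M'}-\kappa_{\nu'}\). Then \(\kappa_{M*\nu'}\ge\kappa_{M'*\nu}\), so \eqref{eq:upgrade} and two uses of (b) give
\[
\Psi[M]-\Psi[\nu]\ge\Psi[M']-\Psi[\nu']-7\eps.
\]
This shows that \(\Psi^\sharp\) is monotone up to \(7\eps\). It also shows that \(\Psi^\sharp(U)\) is within \(7\eps\) of \(\Psi[M]-\Psi[\nu]\) for \textit{every} way of writing \(U=\kappa_M-\kappa_\nu\) with \(\nu\) constant. Taking \(M=DX\) and \(\nu=\delta_0\), and noting that \(|\Psi[\delta_0]|\le\eps\) by (b), gives \(|\Psi(X)-\Psi^\sharp(\kappa X)|\le8\eps\).

Finally, let \(U\) and \(U'\) be dynamically independent, with chosen pairs \((M,\nu)\) and \((M',\nu')\). By \ref{F2}, \(M\) and \(M'\) are dynamically independent. Since \(U+U'=\kappa_{M*M'}-\kappa_{\nu*\nu'}\), the interaction of \(U\) and \(U'\) under \(\Psi^\sharp\) is at most \(7\eps+2\eps\) in absolute value.
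\end{proof}

\subsection{Silencing the entropic terms}

From here on, \(E_0=E\) and \(E_{j+1}=E_j^\sharp\).

\begin{lemma}\label{lem:drown}
Let \(t\ge1\) and \(R(X)=\sum_{j=1}^t\Lambda_j(\kappa^jX)\), where each \(\Lambda_j\) is a positive, purely entropic functional on \(\Sc_{t-j}(E_j)\). For \(s=1,\dots,t\), let \(A_s,B_s^+,B_s^-\) partition \(\Omega_s\) into non-null events, and set \(A=A_1\times\dots\times A_t\). For every \(x\in E\) and \(\eta>0\), there is \(Z\in\Sc_t(\R e)\), constant on the boxes of this grid, such that \(|R(Z+x\one_A)-R(Z)|\le\eta\).
\end{lemma}

\begin{proof}
Let \(r_1,\dots,r_t>0\), to be chosen. Set \(Z=0\) on \(A\). Off \(A\), let \(s\) be the first date with \(\omega_s\notin A_s\), and set \(Z=\pm r_se\) according as \(\omega_s\in B_s^\pm\). Let \(X=Z+x\one_A\).

Fix \(j\in\{1,\dots,t\}\), put \(s=t-j\), and let \(A^s=A_1\times\dots\times A_s\), with \(A^0=\Omega^0\). At a date-\(s\) history outside \(A^s\), both \(X\) and \(Z\) are already known to equal the same multiple of \(e\). So \(\kappa^jX\) and \(\kappa^jZ\) both equal that multiple of the unit of \(E_j\). On \(A^s\), they take constant values \(x_j,z_j\in E_j\), which depend only on \(r_{s+1},\dots,r_t\). Indeed, with \(x_0=x\) and \(z_0=0\), the value \(x_j\) is the profile of the lottery that gives \(x_{j-1}\) with probability \(\alpha=\Pb(A_{s+1})\) and \(\pm r_{s+1}e\) with probability \(\alpha^\pm=\Pb(B^\pm_{s+1})\). The same holds for \(z_j\), with \(z_{j-1}\) in place of \(x_{j-1}\). Therefore
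\begin{equation}\label{eq:term}
\Lambda_j(\kappa^jX)-\Lambda_j(\kappa^jZ)=\int(x_j-z_j)\,dm_j,
\end{equation}
where \(m_j\) is the measure that \(\Lambda_j\) assigns to \(A^s\). It puts no mass on \(\{a=0\}\).

Hold \(r_{s+2},\dots,r_t\) fixed and let \(r=r_{s+1}\to\infty\). For finite \(a\ne0\),
\[
(x_j-z_j)(a,q)=\frac1a\log\frac{\alpha\mathrm e^{aq(x_{j-1})}+\alpha^+\mathrm e^{ar}+\alpha^-\mathrm e^{-ar}}{\alpha\mathrm e^{aq(z_{j-1})}+\alpha^+\mathrm e^{ar}+\alpha^-\mathrm e^{-ar}}\longrightarrow0.
\]
For \(a=\pm\infty\), the difference is eventually zero. It is always bounded by \(\max_q|q(x_{j-1}-z_{j-1})|\), which does not depend on \(r\). By dominated convergence, \eqref{eq:term} tends to zero. Choose \(r_t\) so that \eqref{eq:term} is at most \(\eta/t\) in absolute value for \(j=1\), then choose \(r_{t-1}\) to do the same for \(j=2\), and so on.
\end{proof}

\subsection{The induction}

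\begin{proposition}\label{prop:induction}
Let \(t\ge0\), and let \(\Phi\) be an \(\eps\)-valuation on \(\Sc_t(G)\). There are positive linear functionals \(\Lambda_j\) on \(\Sc_{t-j}(E_j)\), purely entropic for \(j\ge1\), such that
\[
\Big|\Phi(X)-\sum_{j=0}^t\Lambda_j(\kappa^jX)\Big|\le c_t\eps\quad\text{for all }X\in\Sc_t(G),\qquad\text{where }c_t=4\cdot9^t-3.
\]
\end{proposition}

\begin{proof}
Let \(t=0\). All pairs are dynamically independent, so Lemma~\ref{lem:hyers} gives a fully additive \(\lambda\) within \(\eps\) of \(\Phi\). For \(x\ge0\) and every \(n\), we have \(n\lambda(x)\ge\Phi(nx)-\eps\ge\Phi(0)-2\eps\). So \(\lambda(x)\ge0\), and Lemma~\ref{lem:extend} extends \(\lambda\) to the required \(\Lambda_0\).

Let \(t\ge1\), and assume the result at \(t-1\) for every \(E\) and \(G\). Lemmas~\ref{lem:interaction} and \ref{lem:average} give a fully additive \(\lambda\) and an \(\eps\)-valuation \(\Psi\), depending only on the forecast, with \(|\Phi-\lambda-\Psi|\le16\eps\). Lemma~\ref{lem:reduce} gives a \(9\eps\)-valuation \(\Psi^\sharp\) on \(\Sc_{t-1}(G^\sharp)\). Apply the induction hypothesis to \(\Psi^\sharp\), with \(G^\sharp\subseteq E^\sharp\) in place of \(G\subseteq E\). Since \(16+8+9c_{t-1}=c_t\), we obtain
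\[
\Big|\Phi(X)-\lambda(X)-\Lambda'(\kappa X)-\sum_{j=2}^t\Lambda_j(\kappa^jX)\Big|\le c_t\eps,
\]
where \(\Lambda'\) is positive and linear on \(\Sc_{t-1}(E_1)\), and \(\Lambda_2,\dots,\Lambda_t\) are positive and purely entropic.

Restrict the measures that \(\Lambda'\) assigns to boxes to \(\{a=0\}\) and to \(\{a\ne0\}\). Both restrictions add under subdivision. So \(\Lambda'=\Lambda^\circ+\Lambda_1\), where both terms are positive and linear and \(\Lambda_1\) is purely entropic. At \(a=0\), the conditional profile of \(X\) is the conditional expectation of \(q(X)\). Hence \(\tilde\lambda(X)\coloneqq\lambda(X)+\Lambda^\circ(\kappa X)\) is fully additive. With \(R(X)\coloneqq\sum_{j=1}^t\Lambda_j(\kappa^jX)\), we have \(|\Phi-\tilde\lambda-R|\le c_t\eps\).

It remains to show that \(\tilde\lambda\) is positive. After refining its grid, any nonnegative element of \(\Sc_t(G)\) is a finite sum of terms \(x\one_A\), where \(x\in G\), \(x\ge0\), and \(A\) is a box whose sides have probabilities in \((0,1)\). Fix such a term and \(n\ge1\). Lemma~\ref{lem:drown} gives \(Z\in\Sc_t(\R e)\subseteq\Sc_t(G)\) with \(R(Z+nx\one_A)-R(Z)\le1\). Then
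\[
-\eps\le\Phi(Z+nx\one_A)-\Phi(Z)\le n\tilde\lambda(x\one_A)+1+2c_t\eps.
\]
Letting \(n\to\infty\) gives \(\tilde\lambda(x\one_A)\ge0\). Lemma~\ref{lem:extend} extends \(\tilde\lambda\) to the required \(\Lambda_0\).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:dynamic}, and \ref{thm:stable}}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The dynamic statement is Proposition~\ref{prop:induction} with \(t=T\) and \(G=E=V\).

For the static statement, apply the proposition with \(t=1\) and \(\Omega_1=\Omega\) to the restriction of \(\Phi\) to simple risks. Since \(e\) is interior to \(C\), for every risk \(X\) and every \(r>0\) there is a simple \(X'\) with \(X'\le X\le X'+re\). So \(\Lambda_0\) extends by uniform continuity to a state price \(\Lambda\), and \((a,q)\mapsto K_a(q\cdot X)\) is continuous, being a uniform limit of profiles. Let \(m\) be the measure that represents \(\Lambda_1\), and let \(\Phi^*\) be the right side of \eqref{eq:main}. Then \(\Phi^*\) is monotone, satisfies \(\Phi^*(X+re)=\Phi^*(X)+r\Phi^*(e)\), and is within \(c_1\eps=33\eps\) of \(\Phi\) on simple risks. With \(X'\) as above,
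\[
\Phi(X)\le\Phi(X'+re)+\eps\le\Phi^*(X'+re)+34\eps\le\Phi^*(X)+r\Phi^*(e)+34\eps.
\]
Similarly, \(\Phi(X)\ge\Phi(X')-\eps\ge\Phi^*(X)-r\Phi^*(e)-34\eps\). Let \(r\downarrow0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity of \eqref{eq:main} is Theorem~\ref{thm:stable} with \(\eps=0\). Sufficiency holds because \(\Lambda\) and each \(K_a(q\cdot X)\) are monotone and additive across independent risks. The normalization follows from \(\Phi(ce)=c(\Lambda(e)+m(\Theta))\).

Let \(R\) be the integral term, let \(x\in C\), and let \(0<\Pb(A)<1\). Then
\[
\Phi(Z+x\one_A)-\Phi(Z)=\Lambda(x\one_A)+R(Z+x\one_A)-R(Z).
\]
The increment of \(R\) is nonnegative for every \(Z\), and Lemma~\ref{lem:drown} makes it arbitrarily small. This proves \eqref{eq:identify}, the case \(\Pb(A)=0\) being trivial. These claims span the simple risks, which are dense, so \(\Lambda\) is unique.
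\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Necessity is Proposition~\ref{prop:induction} with \(\eps=0\). For sufficiency, note that \(\kappa\) preserves order. If \(X\) and \(Y\) are dynamically independent, then \(D(X+Y)=DX*DY\), so \(\kappa(X+Y)=\kappa X+\kappa Y\). Moreover, \(\kappa X\) and \(\kappa Y\) are dynamically independent by \ref{F2}, being functions of \(DX\) and \(DY\). By induction, each \(\kappa^j\) is monotone and additive across dynamically independent risks, and hence so is \eqref{eq:dynamic}.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:fair} and \ref{cor:compound}}

\begin{proof}[Proof of Corollary~\ref{cor:fair}]
The implications (iii) \(\Rightarrow\) (i) \(\Rightarrow\) (ii) are immediate. Assume (ii) and fix \(x\in C\). The integral in \eqref{eq:main} is law-invariant, so \(\Lambda(x\one_A)=\Lambda(x)/2\) whenever \(\Pb(A)=1/2\). Now let \(A\) and \(B\) be any equally likely events. The events \(A\setminus B\) and \(B\setminus A\) are disjoint and have a common probability \(p\le1/2\). Choose an event of probability \(1/2-p\) that is disjoint from both. Its union with either one has probability \(1/2\), and it follows that \(\Lambda(x\one_A)=\Lambda(x\one_B)\). So \(\Lambda(x\one_A)\) is a nonnegative additive function of \(\Pb(A)\), and therefore equals \(\Pb(A)\Lambda(x)\). Linearity and continuity give (iii).
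\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compound}]
The formula depends only on \(D^TX\), because \(\kappa^TX\) does. Conversely, suppose that a \(0\)-valuation \(\Psi\) on \(\Sc_t(G)\), with \(t\ge1\), depends only on \(D^tX\). Then Lemma~\ref{lem:reduce} applies to it directly and gives \(\Psi=\Psi^\sharp\circ\kappa\). Moreover, \(\Psi^\sharp(U)=\Psi[M]-\Psi[\nu]\) for every way of writing \(U=\kappa_M-\kappa_\nu\) with \(\nu\) constant.

If \(D^{t-1}U=D^{t-1}U'\), then \(U\) and \(U'\) have the same set of values. They can thus be written with the same \(\nu\), and with \(M=f(U)\) and \(M'=f(U')\) for the same map \(f\). It follows that \(D^{t-1}M=D^{t-1}M'\), and so \(\Psi^\sharp(U)=\Psi^\sharp(U')\). Hence \(\Psi^\sharp\) depends only on \(D^{t-1}U\), and we can iterate. After \(T\) steps, \(\Phi(X)\) is a monotone, fully additive function of \(\kappa^TX\). Lemma~\ref{lem:extend} and the Riesz representation theorem give \(m\).
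\end{proof}

\begin{thebibliography}{99}

\bibitem[Beiglb\"ock et~al.(2026)]{BPS2026}
Beiglb\"ock, M., S.~M. Pesenti, and M. Sylvestre (2026). Adapted law invariance and time-consistent dynamic risk measures. arXiv:2607.04392.

\bibitem[Bommier et~al.(2017)]{BKL2017}
Bommier, A., A. Kochov, and F. Le Grand (2017). On monotone recursive preferences. \textit{Econometrica} 85, 1433--1466.

\bibitem[Chambers and Echenique(2019)]{ChambersEchenique2019}
Chambers, C.~P., and F. Echenique (2019). Spherical preferences. arXiv:1905.02917.

\bibitem[de Finetti(1937)]{deFinetti1937}
de Finetti, B. (1937). La pr\'evision: ses lois logiques, ses sources subjectives. \textit{Annales de l'Institut Henri Poincar\'e} 7, 1--68.

\bibitem[Elliott(1979)]{Elliott1979}
Elliott, G.~A. (1979). On totally ordered groups, and \(K_0\). In \textit{Ring Theory, Waterloo 1978}, Lecture Notes in Mathematics 734, 1--49. Springer.

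\bibitem[Ellsberg(1961)]{Ellsberg1961}
Ellsberg, D. (1961). Risk, ambiguity, and the Savage axioms. \textit{Quarterly Journal of Economics} 75, 643--669.

\bibitem[F{\o}lner(1955)]{Folner1955}
F{\o}lner, E. (1955). On groups with full Banach mean value. \textit{Mathematica Scandinavica} 3, 243--254.

\bibitem[Fritz(2024)]{Fritz2024}
Fritz, T. (2024). Characterizing the asymptotic and catalytic stochastic orders on topological abelian groups. arXiv:2004.13655.

\bibitem[Goodearl and Handelman(1976)]{GoodearlHandelman1976}
Goodearl, K.~R., and D. Handelman (1976). Rank functions and \(K_0\) of regular rings. \textit{Journal of Pure and Applied Algebra} 7, 195--216.

\bibitem[Goovaerts et~al.(2004)]{GKLT2004}
Goovaerts, M.~J., R. Kaas, R.~J.~A. Laeven, and Q. Tang (2004). A comonotonic image of independence for additive risk measures. \textit{Insurance: Mathematics and Economics} 35, 581--594.

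\bibitem[Hansen and Sargent(1995)]{HansenSargent1995}
Hansen, L.~P., and T.~J. Sargent (1995). Discounted linear exponential quadratic Gaussian control. \textit{IEEE Transactions on Automatic Control} 40, 968--971.

\bibitem[Hyers(1941)]{Hyers1941}
Hyers, D.~H. (1941). On the stability of the linear functional equation. \textit{Proceedings of the National Academy of Sciences} 27, 222--224.

\bibitem[Klibanoff et~al.(2005)]{KMM2005}
Klibanoff, P., M. Marinacci, and S. Mukerji (2005). A smooth model of decision making under ambiguity. \textit{Econometrica} 73, 1849--1892.

\bibitem[Kreps and Porteus(1978)]{KrepsPorteus1978}
Kreps, D.~M., and E.~L. Porteus (1978). Temporal resolution of uncertainty and dynamic choice theory. \textit{Econometrica} 46, 185--200.

\bibitem[Kupper and Schachermayer(2009)]{KupperSchachermayer2009}
Kupper, M., and W. Schachermayer (2009). Representation results for law invariant time consistent functions. \textit{Mathematics and Financial Economics} 2, 189--210.

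\bibitem[Machina and Schmeidler(1992)]{MachinaSchmeidler1992}
Machina, M.~J., and D. Schmeidler (1992). A more robust definition of subjective probability. \textit{Econometrica} 60, 745--780.

\bibitem[Mattner(2004)]{Mattner2004}
Mattner, L. (2004). Cumulants are universal homomorphisms into Hausdorff groups. \textit{Probability Theory and Related Fields} 130, 151--166.

\bibitem[Mu et~al.(2024)]{MPST2024}
Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2024). Monotone additive statistics. \textit{Econometrica} 92, 995--1031.

\bibitem[Pelsser and Stadje(2014)]{PelsserStadje2014}
Pelsser, A., and M. Stadje (2014). Time-consistent and market-consistent evaluations. \textit{Mathematical Finance} 24, 25--65.

\bibitem[Pomatto et~al.(2020)]{PST2020}
Pomatto, L., P. Strack, and O. Tamuz (2020). Stochastic dominance under independent noise. \textit{Journal of Political Economy} 128, 1877--1900.

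\bibitem[Ruzsa and Sz\'ekely(1988)]{RuzsaSzekely1988}
Ruzsa, I.~Z., and G.~J. Sz\'ekely (1988). \textit{Algebraic Probability Theory}. Wiley.

\bibitem[Segal(1987)]{Segal1987}
Segal, U. (1987). The Ellsberg paradox and risk aversion: An anticipated utility approach. \textit{International Economic Review} 28, 175--202.

\bibitem[Sikorska(2015)]{Sikorska2015}
Sikorska, J. (2015). Orthogonalities and functional equations. \textit{Aequationes Mathematicae} 89, 215--277.

\bibitem[Whitmeyer(2026a)]{Whitmeyer2026a}
Whitmeyer, M. (2026a). Multidimensional risk made easy. arXiv:2607.01229.

\bibitem[Whitmeyer(2026b)]{Whitmeyer2026b}
Whitmeyer, M. (2026b). Two moments for risk-monotone additive statistics. arXiv:2608.10883.

\end{thebibliography}

\end{document}
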